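# A short proof of the improved locality of symmetric screw dislocation cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a general straight dislocation, the atomistic correction to the linear elastic strain is of order $r^{-2}$ at distance $r$ from the core, up to a logarithm. Braun, Buze and Ortner proved better rates for rotationally symmetric anti-plane screw dislocations. Up to logarithms, these are $r^{-3}$ on the square lattice, $r^{-4}$ on the triangular lattice, and $r^{-4}$ in BCC after an explicit change of the predictor.

We give a short, self-contained proof of these results. The equilibrium equation is tested with a rotational average of the lattice Green's function, and one application of Hölder's inequality then leads from finite energy to the final rate. The proof needs no a priori decay theorem, moment conditions or bootstrap. We also correct a constant in the BCC predictor.

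## 1. Introduction

An equilibrium of a crystal containing a defect can be written as the sum of a continuum *predictor* and a finite-energy *corrector*. The decay of the corrector measures how local the defect core is, and it controls the error of simulations on finite domains. For straight dislocations, Ehrlacher, Ortner and Shapeev [5] bounded the corrector strain by $|x|^{-2}\log|x|$; see also [3]. Hudson and Ortner [7] observed much faster decay in computations with a symmetric anti-plane screw dislocation. Braun, Buze and Ortner [2, Theorems 2.5 and 2.8] explained this observation and extended it to BCC crystals.

The proof in [2] starts from the decay theorem of [5], including its higher-order estimates. It computes the invariant tensors of orders two to four, expands the linearised residual, and determines its first three moments. It then applies a theorem that converts moment conditions into decay, twice for the triangular lattice and four times for BCC. That theorem is proved separately, by Braun, Hudson and Ortner [4, Theorem 2.1]. The general far-field expansions in [4, 9] also proceed through moments.

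Here we prove the two theorems of [2] without using any decay result from these papers. There are three simplifications.

(1) *Symmetry is used in the test function.* Averaging the Green's function over the rotations about the core gains three orders of decay. This replaces the analysis of moments.

(2) *The nonlinearity is absorbed once, at the final rate.* Its coefficient lies in $\ell^3$ because the energy is finite, and the weighted averaged kernel lies in $\ell^{3/2}$. This replaces both the a priori decay theorem and the bootstrap.

(3) *The residual is computed from scalar invariants.* One Taylor expansion in the lattice spacing covers all three crystals. The only algebra needed is to decide which monomials $z^a\bar z^{a'}$ are invariant under a rotation.

Several of the tools are known. Testing with the lattice Green's function, the bounds on its differences, and the use of the small energy tail go back to [5]. The predictors and the cancellations they satisfy were found in [2]. Elgindi and Jeong [6] gain decay by rotational averaging of the Biot–Savart kernel. Absorption with regularised weights is a standard device for convolution equations, as in Bona and Li [1]. The expansion in (3) is a variant of the usual Cauchy–Born consistency estimate; compare [8].

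**Outline.** Section 2 describes the model and states the theorems, and Section 3 comments on the method. All proofs are in Section 4.

## 2. Main results

### 2.1. Atomistic model

We use the model of [2] and identify $\mathbb R^2$ with $\mathbb C$. Let either $\Lambda=\mathbb Z^2$ and $N=4$, or $\Lambda=\mathbb Z+e^{i\pi/3}\mathbb Z$ and $N=3$. Let $Q$ be the rotation by $2\pi/N$. The core $\hat x$ is the centre of a lattice square or triangle. We move it to the origin, so that the sites form the set $X=\Lambda-\hat x$, and $QX=X$.

The interaction range is a finite set $\mathcal R\subset\Lambda\setminus\{0\}$ that generates the group $\Lambda$. We write
$$
D_\rho u(x)=u(x+\rho)-u(x),\qquad Du=(D_\rho u)_{\rho\in\mathcal R},\qquad r_0=2\max_{\rho\in\mathcal R}|\rho|,\qquad |x|_0=2+|x|.
$$

Let $b\neq0$ be the Burgers vector. The site potential $V\in C^6(\mathbb R^{\mathcal R})$ is $b$-periodic in each variable, and its partial derivatives are denoted by $V_\rho,V_{\rho\sigma},\dots$. We assume rotational symmetry,
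$$
Q\mathcal R=\mathcal R,\qquad V(A)=V\big((A_{Q\rho})_{\rho\in\mathcal R}\big). \tag{2.1}
$$
The Hessian of the perfect lattice is
$$
\langle Hu,v\rangle=\sum_{x\in X}\nabla^2V(0)[Du(x),Dv(x)],\qquad Hu=\sum_{\rho,\sigma}V_{\rho\sigma}(0)D_{-\rho}D_\sigma u .
$$
We assume that it is stable: for some $c_0>0$,
$$
\langle Hu,u\rangle\ge c_0\|Du\|_{\ell^2}^2\qquad\text{whenever }Du\in\ell^2. \tag{2.2}
$$

In polar coordinates $x=re^{i\varphi}$, the predictor of linear elasticity is $\hat u=\beta\varphi$ with $\beta=b/2\pi$. A critical point of the energy difference $\mathcal E(u)=\sum_X\big(V(D\hat u+Du)-V(D\hat u)\big)$ is a function $\bar u:X\to\mathbb R$ with $D\bar u\in\ell^2$ and
$$
\sum_X\nabla V(D\hat u+D\bar u)\cdot D\zeta=0\qquad\text{for all finitely supported }\zeta. \tag{2.3}
$$
It *inherits the rotational symmetry* if $\bar u\circ Q=\bar u$. Constants hidden in $\lesssim$ and $O(\cdot)$ may depend on the model and on the solution.

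### 2.2. Screw dislocations with mirror symmetry

**Theorem 2.1** ([2, Theorem 2.5]). *In the setting of Section 2.1, suppose that $V(A)=V(-A)$ for all $A$. Let $\bar u$ be a critical point that inherits the rotational symmetry. Then, for $j=1,2$ and large $|x|$,*
$$
|D^j\bar u(x)|\lesssim
\begin{cases}
|x|^{-2-j}\log|x| & \text{on the square lattice},\\
|x|^{-3-j} & \text{on the triangular lattice}.
\end{cases}
$$

**Remark 2.2.** Our proof also removes the logarithm for $j=1$. It does not use the point symmetry $V(A)=V((-A_{-\rho})_\rho)$, which cancels some terms in the proofs of [2].

*Idea of the proof.* Let $\psi$ be a $j$-th difference of the Green's function. Testing with $\psi(x-\cdot)$ reproduces the corresponding difference of $\bar u$ at $x$. Since $\bar u$ is symmetric and $H$ annihilates constants, we may test instead with
$$
K_x(y)=\frac1N\sum_{l=0}^{N-1}\psi(x-Q^ly)-\psi(x).
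$$
This is the error in the mean value property of the almost harmonic function $\psi$, so it is $O(|y|_0^3|x|_0^{-3-j})$ for $|y|\le|x|/2$. Summing it against the residual force of the predictor gives the stated rates, and the nonlinear term is absorbed.

### 2.3. Screw dislocations in BCC

A $111$ screw dislocation in BCC projects onto the triangular lattice. Mirror symmetry is lost, but, as shown in [2], the potential has the line reflection symmetry
$$
S\mathcal R=\mathcal R,\qquad V(A)=V\big((-A_{S\rho})_{\rho\in\mathcal R}\big),\qquad\text{where } Sz=e^{i\pi/3}\bar z. \tag{2.4}
$$
Let $W(p)=V(p\cdot\mathcal R)$, with $p\cdot\mathcal R=(p\cdot\rho)_{\rho\in\mathcal R}$, be the Cauchy–Born energy per site. Set
$$
c_{\rm lin}=\tfrac12\Delta W(0),\qquad c_{\rm quad}=\tfrac14(\partial_1^3-3\partial_1\partial_2^2)W(0),\qquad \mu=c_{\rm quad}/c_{\rm lin}.
$$
We will see that $c_{\rm lin}>0$. The ratio $\mu$ is the same if $W$ is taken per unit volume, as in [2]. Define
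$$
u_1=\frac{\mu\beta^2}{4}\,\frac{\cos3\varphi}{r},\qquad u_2=-\frac{\mu^2\beta^3}{8}\,\frac{\sin6\varphi}{r^2}. \tag{2.5}
$$

**Theorem 2.3** ([2, Theorem 2.8]). *In the setting of Section 2.1, let $\Lambda$ be triangular and assume (2.4). Let $\bar u$ be a critical point that inherits the rotational symmetry. Then, for $j=1,2$ and large $|x|$,*
$$
|D^j(\bar u-u_1-u_2)(x)|\lesssim|x|^{-3-j}\log|x|.
$$

**Remark 2.4.** In [2], the functions $u_1$ and $u_2$ are introduced as solutions of
$$
\begin{aligned}
-c_{\rm lin}\Delta u_1&=\tfrac12\operatorname{div}\nabla^3W(0)[\nabla\hat u,\nabla\hat u],\\
-c_{\rm lin}\Delta u_2&=\operatorname{div}\nabla^3W(0)[\nabla\hat u,\nabla u_1].
\end{aligned}\tag{2.6}
$$
We verify in Section 4.2 that (2.5) solves these equations. Our $u_1$ agrees with that of [2]. The coefficient of our $u_2$ is $-\mu^2b^3/(64\pi^3)$, whereas the arXiv version of [2] prints $+\mu^2b^3/(128\pi^3)$. This correction is necessary when $\mu\ne0$. The two candidates then differ by a nonzero function that is homogeneous of degree $-2$, so the estimate cannot hold for both.

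## 3. Conclusion

The two theorems follow from two independent facts. First, the predictor leaves a residual force of order $|x|^{-s}$, where $s=4$, $6$ and $5$ for the square, triangular and BCC crystals respectively (Lemma 4.2). Second, the strain of a symmetric finite-energy corrector decays like $|x|^{1-s}+|x|^{-4}$, with a logarithm when the two exponents agree (Proposition 4.5).

The second fact relies on the symmetry of the solution. Without it, low-order multipoles are generally present, and one needs the expansions of [4].

## 4. Proofs

We treat the three cases together. The table defines the predictor $U$ and two exponents $m$ and $s$. Note that $s\le m+2\le6$ in each case.

| Case | Setting | $U$ | $m$ | $s$ |
|---|---|---|---|---|
| (Sq) | Theorem 2.1, square lattice | $\hat u$ | $4$ | $4$ |
| (Tri) | Theorem 2.1, triangular lattice | $\hat u$ | $4$ | $6$ |
| (BCC) | Theorem 2.3 | $\hat u+u_1+u_2$ | $3$ | $5$ |

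### 4.1. Auxiliary results about symmetry

For a function $F$ on $\mathbb R^2$, let $F_n$ be the homogeneous term of degree $n$ in its Taylor expansion at $0$.

**Lemma 4.1.** *Let $F\circ Q=F$. As far as these terms exist, $F_1=0$ and $F_2=\frac14\Delta F(0)|z|^2$. If $N=3$, then also $F_3=\operatorname{Re}(\gamma z^3)$ and $F_4=c|z|^4$ for some $\gamma\in\mathbb C$ and $c\in\mathbb R$.*

*Proof.* The rotation multiplies $z^a\bar z^{a'}$ by $e^{2\pi i(a-a')/N}$, so this monomial can occur only if $N$ divides $a-a'$. ∎

We apply the lemma to three functions, each of which is $Q$-invariant by (2.1).

*The Cauchy–Born energy.* We have $W_2=\frac12c_{\rm lin}|p|^2$, and $W_4$ is radial if $N=3$. Under mirror symmetry $W_3=W_5=0$. In case (BCC) we have $W(p)=W(-Sp)$ and $(-Sp)^3=\bar p^3$. Hence $\gamma$ is real, and
$$
W_3(p)=\tfrac16c_{\rm quad}\operatorname{Re}p^3. \tag{4.1}
$$

*A coefficient in the force expansion.* Define
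$$
\kappa(p)=\sum_{\rho,\sigma,\tau}V_{\rho\sigma\tau}(p\cdot\mathcal R)\det(\rho,\sigma)\det(\rho,\tau).
$$
Under mirror symmetry $\nabla^3V(0)=0$, so $\kappa(0)=0$. Under (2.4), replacing $(\rho,\sigma,\tau)$ by $(S\rho,S\sigma,S\tau)$ changes the sign of $V_{\rho\sigma\tau}(0)$ and preserves the product of determinants, so again $\kappa(0)=0$. Lemma 4.1 therefore gives
$$
\kappa(p)=O(|p|^2). \tag{4.2}
$$

*The symbol of $H$.* We have $He^{ik\cdot x}=h(k)e^{ik\cdot x}$, where
$$
h(k)=\sum_{\rho,\sigma}V_{\rho\sigma}(0)(e^{-ik\cdot\rho}-1)(e^{ik\cdot\sigma}-1).
$$
This function is real and even, and $h_2=2W_2=c_{\rm lin}|k|^2$. If $N=3$, then $h_4=c|k|^4$. Since $H$ is a finite linear combination of translations, the terms in the Taylor expansion of $Hu$ are $h_n(-i\nabla)u$. Thus, for smooth $u$,
$$
\begin{aligned}
Hu&=-c_{\rm lin}\Delta u+O(\nabla^4u),\\
Hu&=-c_{\rm lin}\Delta u+c\Delta^2u+O(\nabla^6u)\qquad\text{if }N=3.
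\end{aligned}\tag{4.3}
$$
Here the errors at $x$ are bounded by suprema over the disc $B_{r_0}(x)$.

Finally, apply (2.2) to the real and imaginary parts of $e^{ik\cdot x}\mathbf 1_{|x|\le M}$. Adding, dividing by the number of sites in the disc, and letting $M\to\infty$ gives
$$
h(k)\ge c_0\sum_\rho|e^{ik\cdot\rho}-1|^2. \tag{4.4}
$$
Since $\mathcal R$ generates $\Lambda$, the symbol vanishes only on the dual lattice $\Lambda^*=\{k:k\cdot\Lambda\subset2\pi\mathbb Z\}$, and $h(k)\gtrsim|k|^2$ near $0$. In particular $c_{\rm lin}>0$.

### 4.2. Decay of the residual

**Lemma 4.2.** *The residual force $f=\sum_\rho D_{-\rho}V_\rho(DU)$ satisfies $|f(x)|\lesssim|x|_0^{-s}$.*

*Proof.* It suffices to consider large $r=|x|$. By periodicity of $V$, we may compute $f(x)$ with a branch of $\varphi$ that is smooth on $B_{r/2}(x)$. There $|\nabla^nU|\lesssim r^{-n}$ for $n\ge1$. Greek subscripts on $U$ denote directional derivatives, so that $U_\rho=\rho\cdot\nabla U$.

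*Step 1: we show that $f=-\operatorname{div}\nabla W(\nabla U)+O(r^{-s})$.*

Let $\tilde V(A)=V(A)-\frac12\nabla^2V(0)[A,A]$. Since $\nabla^3V(0)=0$ when $m=4$, we have
$$
|\nabla^n\tilde V(A)|\lesssim r^{n-m}\qquad\text{for }|A|\lesssim r^{-1},\quad n=2,3,4.
$$
For $t\in[0,1]$ and $\rho\in\mathcal R\cup\{0\}$, define
$$
A^\rho_\sigma(t)=\int_0^1U_\sigma\big(x+t(\theta\sigma-\rho)\big)\,d\theta,\qquad
\Phi(t)=\sum_{\rho\in\mathcal R}\Big(\tilde V_\rho(A^\rho(t))-\tilde V_\rho(A^0(t))\Big).
$$
Then $A^\rho(0)=\nabla U(x)\cdot\mathcal R$ and $A^\rho(1)=DU(x-\rho)$. Hence $\Phi(0)=0$ and $f(x)=HU(x)+\Phi(1)$.

The $n$-th derivative of $A^\rho$ is $O(r^{-1-n})$, so the chain rule gives
$$
|\Phi'''|\lesssim r^{2-m}r^{-4}+r^{3-m}r^{-5}+r^{4-m}r^{-6}\lesssim r^{-s}.
$$
At $t=0$ we have
$$
(A^\rho_\sigma)'=\tfrac12U_{\sigma\sigma}-U_{\rho\sigma},\qquad (A^\rho_\sigma)''=\tfrac13U_{\sigma\sigma\sigma}-U_{\rho\sigma\sigma}+U_{\rho\rho\sigma}.
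$$
Evaluate the derivatives of $\tilde V$ and $V$ at $\nabla U(x)\cdot\mathcal R$, and use that they are symmetric in their indices. This gives
$$
\begin{aligned}
\Phi'(0)&=-\sum_{\rho,\sigma}\tilde V_{\rho\sigma}U_{\rho\sigma}=c_{\rm lin}\Delta U-\operatorname{div}\nabla W(\nabla U),\\
\Phi''(0)&=\sum_{\rho,\sigma}\tilde V_{\rho\sigma}(U_{\rho\rho\sigma}-U_{\rho\sigma\sigma})+\sum_{\rho,\sigma,\tau}V_{\rho\sigma\tau}(U_{\rho\sigma}U_{\rho\tau}-U_{\rho\rho}U_{\sigma\tau}).
\end{aligned}
$$
The first sum in $\Phi''(0)$ vanishes by antisymmetry. In the second, the product rule for determinants gives
$$
U_{\rho\rho}U_{\sigma\tau}-U_{\rho\sigma}U_{\rho\tau}=\det(\rho,\sigma)\det(\rho,\tau)\det\nabla^2U .
$$
So $\Phi''(0)=-\kappa(\nabla U)\det\nabla^2U=O(r^{-6})$ by (4.2).

Moreover, $HU+c_{\rm lin}\Delta U=O(r^{-s})$ by (4.3), because $\Delta^2\hat u=0$ and $\Delta^2(u_1+u_2)=O(r^{-5})$. Taylor's formula for $\Phi(1)$ completes Step 1.

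*Step 2: we show that $\operatorname{div}\nabla W(\nabla U)=O(r^{-s})$.*

Put $L_n(u)=\operatorname{div}\nabla W_n(\nabla u)$. Expanding $\nabla^2W$ at $0$ gives
$$
\operatorname{div}\nabla W(\nabla U)=\nabla^2W(\nabla U):\nabla^2U=\sum_{2\le n<s}L_n(U)+O(r^{-s}).
$$
If $W_n$ is radial, then $\nabla W_n(\nabla\hat u)$ is a radial function times $(-x_2,x_1)$. Such a field is divergence free, so $L_n(\hat u)=0$. In cases (Sq) and (Tri), every $W_n$ with $2\le n<s$ is radial or zero, and we are done.

In case (BCC), $L_4(U)=L_4(\hat u)+O(r^{-5})=O(r^{-5})$. With $z=x_1+ix_2$ and $\partial=\frac12(\partial_1-i\partial_2)$, formula (4.1) gives
$$
L_3(u)=c_{\rm quad}\big((\partial_{11}u-\partial_{22}u)\partial_1u-2\,\partial_{12}u\,\partial_2u\big)=4c_{\rm quad}\operatorname{Re}\partial\big((\partial u)^2\big).
$$
Therefore, up to $O(r^{-5})$,
$$
\frac{L_2(U)+L_3(U)}{c_{\rm lin}}=\Big[\Delta u_1+4\mu\operatorname{Re}\partial\big((\partial\hat u)^2\big)\Big]+\Big[\Delta u_2+8\mu\operatorname{Re}\partial(\partial\hat u\,\partial u_1)\Big].
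$$
The two brackets vanish exactly when (2.6) holds. To check this, we use
$$
\partial\hat u=\frac{\beta}{2iz},\qquad \partial u_1=\frac{\mu\beta^2}{8}\Big(\frac1{\bar z^2}-\frac{2\bar z}{z^3}\Big),\qquad \Delta(r^ae^{in\varphi})=(a^2-n^2)r^{a-2}e^{in\varphi}.
$$
These give
$$
\begin{aligned}
4\mu\operatorname{Re}\partial\big((\partial\hat u)^2\big)&=2\mu\beta^2\,\frac{\cos3\varphi}{r^3}=-\Delta u_1,\\
8\mu\operatorname{Re}\partial(\partial\hat u\,\partial u_1)&=\operatorname{Re}\Big[\frac{\mu^2\beta^3}{2i}\Big(\frac{8\bar z}{z^5}-\frac1{|z|^4}\Big)\Big]=-4\mu^2\beta^3\,\frac{\sin6\varphi}{r^4}=-\Delta u_2 .
\end{aligned}
$$
This completes the proof. ∎

### 4.3. The averaged Green's function

We construct the Green's function on all of $\mathbb R^2$, so that Taylor's formula applies to it.

**Lemma 4.3.** *There is $G\in C^\infty(\mathbb R^2)$ with $HG(x)=\delta_{x,0}$ for $x\in\Lambda$ and, for every $n\ge1$,*
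$$
|\nabla^nG(x)|\lesssim|x|_0^{-n},\qquad|\nabla^n\Delta G(x)|\lesssim|x|_0^{-n-4}.
$$

*Proof.* Let $\mathcal B$ be the closed Voronoi cell of $\Lambda^*$ at $0$. Take a nonnegative smooth bump function that is positive on $\mathcal B$ and whose support misses $\Lambda^*\setminus\{0\}$. Divide it by $|\mathcal B|$ times the sum of its $\Lambda^*$-translates, and call the result $\chi$. By (4.4), $h(k)\gtrsim|k|^2$ on the support of $\chi$. Define
$$
G(x)=\int_{\mathbb R^2}\chi(k)\,\frac{\cos(k\cdot x)-1}{h(k)}\,dk .
$$
Then $G$ is smooth, and $HG(x)=\int\chi(k)\cos(k\cdot x)\,dk$ is a Schwartz function. It equals $\delta_{x,0}$ on $\Lambda$, because the translates of $\chi$ sum to $1/|\mathcal B|$.

A derivative of $G$ of order $n\ge1$ has the form $\operatorname{Re}\int a(k)e^{ik\cdot x}\,dk$, where $a$ has compact support and $|\nabla^qa(k)|\lesssim|k|^{n-2-q}$ for all $q\ge0$. For $|x|\ge1$, split the integral with a smooth cut-off at $|k|\sim1/|x|$. The inner part is $O(|x|^{-n})$. After $n+1$ integrations by parts, the outer part is bounded by a constant times
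$$
|x|^{-n-1}\int_{|k|\ge1/|x|}|k|^{-3}\,dk\lesssim|x|^{-n}.
$$
This proves the first bound. The second follows by applying the first line of (4.3) to $\nabla^nG$, since $H\nabla^nG=\nabla^nHG$ is a Schwartz function. ∎

Fix $j\in\{1,2\}$ and $\rho_1,\dots,\rho_j\in\mathcal R$. Put $D_{\boldsymbol\rho}=D_{\rho_1}\cdots D_{\rho_j}$ and $\psi=D_{\boldsymbol\rho}G$. For $x\in X$ and $y\in\mathbb R^2$, define
$$
K_x(y)=\frac1N\sum_{l=0}^{N-1}\psi(x-Q^ly)-\psi(x),\qquad d_x(y)=\min_l|x-Q^ly|_0 .
$$

**Lemma 4.4.** *For all $x,y\in X$,*
$$
|K_x(y)|\lesssim d_x(y)^{-j}+|x|_0^{-j},\qquad|DK_x(y)|\lesssim d_x(y)^{-1-j}. \tag{4.5}
$$
*If $|y|\le|x|/2$, then*
$$
|K_x(y)|\lesssim|y|_0^3\,|x|_0^{-3-j},\qquad|DK_x(y)|\lesssim|y|_0^2\,|x|_0^{-3-j}. \tag{4.6}
$$
*If $v\circ Q=v$ and $Dv\in\ell^2$, then*
$$
D_{\boldsymbol\rho}v(x)=\langle Hv,K_x\rangle. \tag{4.7}
$$

*Proof.* Lemma 4.3 gives $|\nabla^n\psi(x)|\lesssim|x|_0^{-n-j}$ for $n\ge0$, which implies (4.5). It also gives $|\Delta\psi(x)|\lesssim|x|_0^{-4-j}$.

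The function $K_x$ is $Q$-invariant, with $K_x(0)=0$ and $\Delta K_x(0)=\Delta\psi(x)$. By Lemma 4.1, its Taylor polynomial of degree two is $\frac14\Delta\psi(x)|y|^2$. Its third derivatives are $O(|x|_0^{-3-j})$ for $|y|\le|x|/2+r_0$. Taylor's formula for $K_x$ and $\nabla K_x$ now gives (4.6).

For (4.7), let $\psi_x=\psi(x-\cdot)$, and note that $D\psi_x\in\ell^2$. For any finitely supported $v$,
$$
\langle Hv,\psi_x\rangle=\sum_y\psi(x-y)Hv(y)=\sum_y(H\psi)(x-y)v(y)=D_{\boldsymbol\rho}v(x).
$$
If only $Dv\in\ell^2$, then $|v(y)|\lesssim|y|_0^{1/2}$ by the Cauchy–Schwarz inequality along a lattice path. Apply the identity to $v\mathbf 1_{|y|\le M}$. The $O(M)$ sites within distance $r_0$ of the circle $|y|=M$ contribute $O(M\cdot M^{1/2}\cdot M^{-2})$. Letting $M\to\infty$ therefore gives $\langle Hv,\psi_x\rangle=D_{\boldsymbol\rho}v(x)$.

Finally, if $v\circ Q=v$, then (2.1) gives $\langle Hv,\psi_x\circ Q^l\rangle=\langle Hv,\psi_x\rangle$. Averaging over $l$ and subtracting the constant $\psi(x)$ yields (4.7). ∎

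### 4.4. Proofs of the main theorems

For $j=1,2$, define
$$
\omega_j(x)=
\begin{cases}
|x|_0^{-2-j}(\log|x|_0)^{j-1}, & s=4,\\
|x|_0^{-3-j}\log|x|_0, & s=5,\\
|x|_0^{-3-j}, & s=6.
\end{cases}
$$

**Proposition 4.5.** *Let $v\circ Q=v$ and $Dv\in\ell^2$. Suppose that*
$$
\langle Hv,\zeta\rangle+\sum_X(f\zeta+g\cdot D\zeta)=0\qquad\text{for all finitely supported }\zeta, \tag{4.8}
$$
*where $|f|\lesssim|x|_0^{-s}$ and $|g|\lesssim(|x|_0^{-1}+|Dv|)\,|Dv|$. Then $|D^jv|\lesssim\omega_j$ for $j=1,2$.*

*Proof.* Let $\eta$ be a smooth, compactly supported function equal to $1$ near $0$, and put $\zeta_M=\eta(\cdot/M)K_x$. The function $K_x$ is bounded, $DK_x\in\ell^2$, and $\|D\eta(\cdot/M)\|_{\ell^2}\lesssim1$. Hence $D\zeta_M$ is bounded in $\ell^2$. It converges to $DK_x$ pointwise, and therefore weakly. Since $f\in\ell^1$ and $g\in\ell^2$, equation (4.8) holds for $\zeta=K_x$. By (4.7),
$$
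|D_{\boldsymbol\rho}v(x)|\le\sum_X|K_x||f|+\sum_X|DK_x||g|. \tag{4.9}
$$
Write $R=|x|_0$.

*The force term.* We use (4.6) for $|y|\le|x|/2$ and (4.5) elsewhere:
$$
\sum_X|K_x||f|\lesssim R^{-3-j}\sum_{|y|\le|x|/2}|y|_0^{3-s}+R^{-s}\sum_{d_x(y)\le R}d_x(y)^{-j}+R^{-j}\sum_{|y|>|x|/2}|y|_0^{-s}.
$$
The first sum on the right is $O(R)$, $O(\log R)$ or $O(1)$ for $s=4$, $5$ or $6$. The second is $O(R)$ for $j=1$ and $O(\log R)$ for $j=2$. The third is $O(R^{2-s})$. In every case,
$$
\sum_X|K_x||f|\lesssim\omega_j(x). \tag{4.10}
$$

*The weighted kernel.* Let $w=\omega_1+\delta$ with $\delta\ge0$. As functions of $|x|$, the weight $w$ is nonincreasing and $|x|_0^4w$ is nondecreasing. Thus $w(y)\le R^4|y|_0^{-4}w(x)$ for $|y|\le|x|/2$, and $w(y)\le16\,w(x)$ otherwise. By (4.5) and (4.6), uniformly in $\delta$,
$$
|DK_x(y)|\,\frac{w(y)}{w(x)}\lesssim
\begin{cases}
R^{1-j}\,|y|_0^{-2}, & |y|\le|x|/2,\\
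d_x(y)^{-1-j}, & |y|>|x|/2.
\end{cases}\tag{4.11}
$$

*First differences.* Let $j=1$ and $\delta>0$, so that $\Theta_\delta=\sup_X|Dv|/w$ is finite. As a function of $y$, the right-hand side of (4.11) is bounded in $\ell^{3/2}$ uniformly in $x$. So (4.9), (4.10) and Hölder's inequality give
$$
\Theta_\delta\lesssim1+\|g/w\|_{\ell^3}.
$$
Put $\varepsilon(y)=|y|_0^{-1}+|Dv(y)|$, so that $|g|\lesssim\varepsilon|Dv|$. Splitting the norm at a radius $L$, we obtain
$$
\Theta_\delta\le C+C\,\|g/\omega_1\|_{\ell^3(|y|\le L)}+C\,\|\varepsilon\|_{\ell^3(|y|>L)}\,\Theta_\delta ,
$$
with $C$ independent of $\delta$ and $L$. Since $\varepsilon\in\ell^3$, we can fix $L$ so that the last term is at most $\Theta_\delta/2$. Then $\Theta_\delta$ is bounded independently of $\delta$. Letting $\delta\to0$ gives $|Dv|\lesssim\omega_1$.

*Second differences.* We now know that $|g(y)|\lesssim|y|_0^{-1}\omega_1(y)$. By (4.11) with $j=2$ and $\delta=0$,
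$$
\sum_X|DK_x||g|\lesssim\frac{\omega_1(x)}{R}\sum_{y\in X}\big(|y|_0^{-3}+d_x(y)^{-3}\big)\lesssim\omega_2(x).
$$
Together with (4.9) and (4.10), this gives $|D^2v|\lesssim\omega_2$. ∎

*Proof of Theorems 2.1 and 2.3.* Let $v=\hat u+\bar u-U$. Thus $v=\bar u$ in cases (Sq) and (Tri), and $v=\bar u-u_1-u_2$ in case (BCC). In each case $v\circ Q=v$ and $Dv\in\ell^2$.

The equilibrium equation (2.3) is exactly (4.8), with $f$ as in Lemma 4.2 and
$$
g=\nabla V(DU+Dv)-\nabla V(DU)-\nabla^2V(0)Dv=\int_0^1\big(\nabla^2V(DU+tDv)-\nabla^2V(0)\big)Dv\,dt .
$$
Each component of $DU(x)$ lies within $O(|x|_0^{-1})$ of $b\mathbb Z$, and $\nabla^2V$ is periodic and Lipschitz. Hence $|g|\lesssim(|x|_0^{-1}+|Dv|)|Dv|$. Lemma 4.2 gives $|f|\lesssim|x|_0^{-s}$.

Proposition 4.5 now yields $|D^jv|\lesssim\omega_j$ for $j=1,2$. For $s=4$ and $s=6$ this is Theorem 2.1, with the improvement stated in Remark 2.2. For $s=5$ it is Theorem 2.3. ∎

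## References

[1] J. L. Bona and Y. A. Li, *Decay and analyticity of solitary waves*, J. Math. Pures Appl. 76 (1997), 377–430.

[2] J. Braun, M. Buze and C. Ortner, *The effect of crystal symmetries on the locality of screw dislocation cores*, SIAM J. Math. Anal. 51 (2019), 1108–1136. Statements, numbering and formulas are quoted from arXiv:1710.07708.

[3] J. Braun and T. Hudson, *On the linearised force balance condition in the analysis of atomistic dislocation models*, arXiv:2609.39642 (2026).

[4] J. Braun, T. Hudson and C. Ortner, *Asymptotic expansion of the elastic far-field of a crystalline defect*, Arch. Ration. Mech. Anal. 245 (2022), 1437–1490. Numbering as in arXiv:2108.04765.

[5] V. Ehrlacher, C. Ortner and A. V. Shapeev, *Analysis of boundary conditions for crystal defect atomistic simulations*, Arch. Ration. Mech. Anal. 222 (2016), 1217–1268.

[6] T. M. Elgindi and I.-J. Jeong, *Symmetries and critical phenomena in fluids*, Comm. Pure Appl. Math. 73 (2020), 257–316.

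[7] T. Hudson and C. Ortner, *Existence and stability of a screw dislocation under anti-plane deformation*, Arch. Ration. Mech. Anal. 213 (2014), 887–929.

[8] C. Ortner and F. Theil, *Justification of the Cauchy–Born approximation of elastodynamics*, Arch. Ration. Mech. Anal. 207 (2013), 1025–1073.

[9] X. Wei, J. Braun, Y. Wang and L. Zhang, *Higher-order boundary conditions for atomistic dislocation simulations*, arXiv:2510.04751 (2025).
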